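\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Live}{\mathcal{L}}
\newcommand{\Tball}{\mathsf{T}}
\newcommand{\LPC}{\operatorname{LPC}_{\infty}}
\newcommand{\Pref}{\operatorname{Pref}}
\newcommand{\prefx}{\operatorname{pref}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Short Proofs of the Extinction Criterion and of\\
Correction Bounds for the Limited Permutation Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limited permutation channel of radius \(r\) reorders a word while moving
each symbol at most \(r\) places.  Ben Shimon and Zabokritskiy proved that a
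block set generates correcting codes of all lengths once its distinct first
blocks are separated at a common finite depth.  We give a direct proof of this
extinction criterion at radius one: a collision with no removable swap does
not disturb a common prefix.  For arbitrary radius, one lemma on deleting a
symbol replaces the window and cancellation arguments.  Both proofs cover
detection as well.  We also reprove their large-alphabet capacity bound, whose
original proof used \(265\) blocks, a table of permutation codes, and a
\(1013\)-state matrix.  A single recursive rule gives capacity at least
\(1-\log_q\kappa\) for every alphabet size \(q\), with \(\kappa=1.7666\ldots\)
in place of \(1.82560995\).  The same rule raises the five-ary rate from
\(0.6694926\) to more than \(0.6703\).  No proof requires a computer.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a reordering channel, all transmitted symbols arrive, but their order is
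unreliable.  The model \(\LPC(r)\) of Langberg, Schwartz, and
Yaakobi~\cite{LSY17} bounds the displacement of every symbol by \(r\).  For
\(r=1\), an error is one layer of nonoverlapping swaps of neighbors.  The
number of swaps is unrestricted, which distinguishes this channel from models
with a fixed budget of successive swaps~\cite{AZ26}.

Many zero-error codes for this channel are concatenations of short
blocks~\cite{LSY17,Chee16,KKG25}.  Ben Shimon and Zabokritskiy first gave a
local test for such codes~\cite{BZlocal} and then a stronger one, the
extinction criterion, which is the central theorem of~\cite{BZext}.  It says
that if a received prefix of some fixed length always identifies the first
block, then the concatenation codes of all lengths are correcting.  Their
proof combines four lemmas: cancellation, window restriction, persistence, and
common extension.  The first two are imported from~\cite{BZlocal}, and
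cancellation removes one symbol at a time, rebuilding the common output at
each step.  For general \(r\), they use a completion argument for the window
and separate rerouting arguments for correction and
detection~\cite[Lems.~41--42]{BZext}.

The criterion also underlies their lower bound on the zero-error capacity
\(C_0^{(q)}\) for growing alphabets,
\begin{equation}
\label{eq:old}
 C_0^{(q)}\ge1-\log_q(1.82560995)+o(1/\ln q),
\end{equation}
which improved the loss factor \(2\) of Chee et al.~\cite{Chee16}; see
\cite[Thm.~32]{BZext}.  The proof of~\eqref{eq:old} lifts a machine-verified
ternary code with \(265\) blocks, fills its runs using machine-verified
permutation codes, and bounds the spectral radius of a \(1013\times1013\)
matrix.

This paper gives shorter, self-contained proofs of the criterion and
of~\eqref{eq:old}.  It does not revisit the ternary rate, the covering bounds,
or the finite-state theory of~\cite{BZext}.

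Several ingredients have earlier sources.  Discarding swaps of equal symbols
and inspecting the first site is part of the cancellation proof
in~\cite[Lem.~2]{BZlocal}, and padding a short collision is
\cite[Lem.~4]{BZext}.  Matching equal symbols in their order of occurrence is
the standard way to compute displacement distance~\cite{Amir07,LSY17}.  One
step of our recursive code is a one-marker case of run-wise lifting, with the
spacing by three used in separated insertion~\cite[Thm.~30 and
Lem.~31]{BZext}.  The new point is to apply that step again on both sides of
the marker.  We pass from permutations to words by the labeling and averaging
argument that \cite[Thm.~35]{BZext} uses for detection.  Finally, the
differential system that counts our codes is Dixon's~\cite{Dixon90}, and its
connection with permutations and increasing binary trees was developed by
Conrad and Flajolet~\cite{CF06}.

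\subsection*{Our contributions}

\begin{enumerate}[leftmargin=*]
\item \textbf{A direct proof of the extinction criterion.}
Theorem~\ref{thm:main} contains the radius-one correction and detection
criteria of~\cite[Thms.~7 and~37]{BZext}.  Its proof uses no auxiliary lemma
and no induction on the common prefix.  It only discards swaps.

\item \textbf{Correction bounds without computer certificates.}
Theorem~\ref{thm:large} proves~\eqref{eq:old} with a smaller constant, with no
error term, and for every \(q\ge2\).  Theorem~\ref{thm:five} uses the same
codes to improve the five-ary rate of~\cite[Thm.~11]{BZext}.

\item \textbf{One lemma for every radius.}
Theorem~\ref{thm:radius} contains both parts of~\cite[Thm.~43]{BZext}.  One
deletion lemma handles both ends of the word, for correction and detection
alike.
\end{enumerate}

Section~\ref{sec:prelim} sets up the notation, and
Section~\ref{sec:criterion} proves the criterion at radius one.
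Section~\ref{sec:centered} gives the capacity bounds, and
Section~\ref{sec:radius} treats general radius.  These three proof sections
are independent of one another.  Open problems and a short conclusion follow.

\section{Preliminaries}
\label{sec:prelim}

We keep the notation of~\cite{BZext}, describing the channel first and then
the pairs of prefixes that the criterion tests.

\subsection{The channel and its codes}

Let \(q\ge2\), \(\Sigma_q=\{0,\ldots,q-1\}\), and \([n]=\{1,\ldots,n\}\).  For
a word \(x\) of length \(n\), the ball \(B_r(x)\) consists of the words
\(x_{\pi(1)}\cdots x_{\pi(n)}\), where \(\pi\) is a permutation with
\(|\pi(i)-i|\le r\) for all \(i\).  Inverting \(\pi\) shows that
\(z\in B_r(x)\) if and only if \(x\in B_r(z)\).  A code is
\emph{\(r\)-correcting} if the balls of distinct codewords are disjoint, and
\emph{\(r\)-detecting} if no codeword lies in the ball of another.  When
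\(r=1\), we drop it from the notation and write \(\B=B_1\).  With
\(A_q(n;1)\) the maximum size of a correcting code in \(\Sigma_q^n\), the
capacity is
\[
 C_0^{(q)}=\limsup_{n\to\infty}\frac1n\log_qA_q(n;1).
\]

\emph{Site} \(i\) is the pair of positions \((i,i+1)\), and a \emph{swap set}
\(S\) is a set of pairwise disjoint sites.  The map \(\sigma_S\) transposes
the two positions of each site in \(S\).  The words in \(\B(x)\) are exactly
the words \(\sigma_S(x)\).  A swap of two equal symbols is \emph{idle}, and
omitting it does not change the output.  If there are no idle swaps, then
equal symbols keep their relative order.

\subsection{Block sets and live pairs}

A \emph{block set} \(P\) is a finite set of nonempty words over \(\Sigma_q\);
it need not be prefix-free.  Write \(P^*\) for the set of concatenations of
blocks and \(C_n(P)=P^*\cap\Sigma_q^n\).  Let \(\prefx_d(x)\) be the first
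\(d\) symbols of \(x\), and let \(\Pref_K(X)\) be the set of length-\(K\)
prefixes of words in \(X\).  The \emph{truncated ball} of a word \(u\) of
length \(K\ge r\) is
\[
 \Tball_r(u)=\{\prefx_{K-r}(z):z\in B_r(u)\}.
\]

\begin{definition}[Live sets]
For distinct \(a,b\in P\), let \(u\) range over \(\Pref_K(aP^*)\) and \(v\)
over \(\Pref_K(bP^*)\), and put
\begin{align*}
 \Live_K^{(r)}(a,b)
  &=\bigl\{\{u,v\}:\Tball_r(u)\cap\Tball_r(v)\ne\emptyset\bigr\},\\
 \Live_K^{\to,(r)}(a,b)
  &=\bigl\{(u,v):\prefx_{K-r}(v)\in\Tball_r(u)\bigr\}.
\end{align*}
The pair \(a,b\) is \emph{extinct} at depth \(K\) if the first set is empty.
\end{definition}

Given distinct \(c,c'\in C_n(P)\), fix a factorization of each into blocks.
The words have equal length and are different, so neither factorization is an
initial part of the other.  Hence
\begin{equation}
\label{eq:split}
 c=wx,\qquad c'=wy,\qquad x\in aP^*,\quad y\in bP^*,\quad a\ne b,
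\end{equation}
where \(w\) is the product of the shared initial blocks.

\section{Extinction from a minimal collision}
\label{sec:criterion}

A collision may contain swaps that play no part in it.  Once these are gone,
the prefix \(w\) in~\eqref{eq:split} is left untouched, and a live pair can be
read off directly after it.

\begin{theorem}[Extinction criterion]
\label{thm:main}
Let \(P\) be a block set and \(K\ge1\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\Live_K(a,b)=\emptyset\) for all distinct \(a,b\in P\), then
\(C_n(P)\) is correcting for every \(n\ge0\).
\item If, for all distinct \(a,b\in P\), at least one of
\(\Live_K^{\to}(a,b)\) and \(\Live_K^{\to}(b,a)\) is empty, then \(C_n(P)\) is
detecting for every \(n\ge0\).
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that \(\sigma_S(c)=\sigma_T(c')\) for distinct \(c,c'\in C_n(P)\),
written as in~\eqref{eq:split}, and put \(m=|w|\).  Appending \(a^K\) to both
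words preserves this equation, so we may assume \(|x|=|y|\ge K\).  Replace
\(S,T\) by subsets of least total size for which the equation holds.

No site \(i\le m\) is now used.  Otherwise take the leftmost one.  If it lies
in both \(S\) and \(T\), removing it from both transposes the same two
coordinates of the two outputs, which therefore remain equal.  If it lies in
just one, say \(S\), then coordinate \(i\) of the equation reads
\(c_{i+1}=c'_i\).  Since \(c'_i=c_i\), the swap is idle and can be removed.
Both cases contradict minimality.

Keep only the sites \(m+1,\ldots,m+K-1\).  They act inside \(u=\prefx_K(x)\)
and \(v=\prefx_K(y)\), and the later sites that we dropped do not touch the
first \(K-1\) positions of these words.  Thus \(u\) and \(v\) have outputs
agreeing in those positions, and \(\{u,v\}\in\Live_K(a,b)\).  This proves~(i).

If \(c'\in\B(c)\), start with \(T=\emptyset\).  The output of \(v\) is then
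\(v\) itself, so \((u,v)\in\Live_K^{\to}(a,b)\).  Since also \(c\in\B(c')\),
the set \(\Live_K^{\to}(b,a)\) is nonempty too.  This proves~(ii).
\end{proof}

\section{Centered words and correction bounds}
\label{sec:centered}

The receiver can locate the first occurrence of the smallest symbol to within
one place.  If its position is prescribed modulo three, the receiver knows
that position exactly, and decoding splits into a left and a right part.  We
impose this condition recursively.

\subsection{The recursive code}

\begin{definition}[Centered word]
Over a totally ordered alphabet, every constant word, including the empty
word, is \emph{centered}.  Write any other word as \(u\alpha v\), where
\(\alpha\) is the first occurrence of its smallest symbol.  This word is
\emph{centered} if \(u\) and \(v\) are centered and
\[
 |u|\equiv|v|\pmod 3.
\]
\end{definition}

\begin{example}[Small permutations]
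The centered permutations of length three are \(213\) and \(312\).  Those of
length four are \(1324\), \(1423\), \(3241\), and \(4231\).
\end{example}

\begin{lemma}[Centered words correct]
\label{lem:centered}
The centered words of length \(n\) form a correcting code.
\end{lemma}

\begin{proof}
We use induction on \(n\).  Let \(x,y\) be centered and
\(z=\sigma_S(x)=\sigma_T(y)\), with no idle swaps.  If \(z\) is constant, then
\(x=y\).  Otherwise write \(x=u\alpha v\) and \(y=u'\alpha v'\) as in the
definition.  Both displayed copies of \(\alpha\) are sent to the first
\(\alpha\) of \(z\), so \(|u|\) and \(|u'|\) differ by at most two.  Also
\(2|u|\equiv n-1\equiv2|u'|\pmod3\), and hence \(|u|=|u'|\).

The two copies of \(\alpha\) thus start in the same position and end in the
same position.  If they move, they use the same site, and removing it from
\(S\) and \(T\) keeps the outputs equal.  Every remaining swap lies entirely
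on one side of \(\alpha\).  So \(u,u'\) have a common output, as do \(v,v'\),
and induction gives \(x=y\).
\end{proof}

\subsection{The large-alphabet loss factor}

Put
\[
 \kappa=\int_0^\infty\frac{ds}{(1+s^3)^{2/3}}
 =\frac{\Gamma(1/3)^2}{3\,\Gamma(2/3)}=1.7666\ldots.
\]
The comparison with~\eqref{eq:old} needs no numerical integration.  The
substitution \(s\mapsto1/s\) shows that \([0,1]\) and \([1,\infty)\)
contribute equally.  On \([0,1]\), convexity of \(h\mapsto(1+h)^{-2/3}\)
bounds the integrand by \(1-(1-2^{-2/3})s^3\).  Therefore
\(\kappa\le\frac32+2^{-5/3}<1.82\).

\begin{theorem}[Loss factor \(\kappa\)]
\label{thm:large}
For every \(q\ge2\),
\[
 C_0^{(q)}\ge1-\log_q\kappa.
\]
\end{theorem}

\begin{proof}
Let \(M_n\) be the number of centered permutations of length \(n\).  We first
show that
\begin{equation}
\label{eq:transfer}
 A_q(n;1)\ge q^nM_n/n!.
\end{equation}
For \(x\in\Sigma_q^n\), form \(\hat x\) by replacing the \(k\)-th occurrence
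of each symbol \(\alpha\) with the label \((\alpha,k)\).  Swaps that are not
idle preserve the order of equal symbols, so \(z\in\B(x)\) implies
\(\hat z\in\B(\hat x)\).  By Lemma~\ref{lem:centered}, the set
\(\{x:\hat x\text{ is centered}\}\) is therefore correcting for every total
order on \(\Sigma_q\times[n]\).  Choose this order uniformly at random.  Each
\(\hat x\) has \(n\) distinct labels and is centered with probability
\(M_n/n!\), so some order gives~\eqref{eq:transfer}.

It remains to estimate \(M_n\).  Splitting at the smallest entry gives
\(M_0=1\) and
\[
 M_n=\sum_{\substack{j+k=n-1\\ j\equiv k\ (\mathrm{mod}\ 3)}}
 \binom{n-1}{j}M_jM_k\qquad(n\ge1).
\]
Let \(f(t)\) and \(g(t)\) be the sums of \(M_nt^n/n!\) over \(n\equiv0\) and
\(n\equiv1\pmod3\), respectively.  In the recurrence, \(n\equiv0\) forces
\(j\equiv k\equiv1\), and \(n\equiv1\) forces \(j\equiv k\equiv0\).  Thus
\[
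 f'=g^2,\qquad g'=f^2,\qquad f(0)=1,\quad g(0)=0.
\]
Let \(\rho\) be the radius of convergence of \(f+g\).  On \([0,\rho)\), the
derivative of \(f^3-g^3\) vanishes, so \(f^3=1+g^3\) and
\(g'=(1+g^3)^{2/3}\).  Separating variables gives
\[
 t=\int_0^{g(t)}\frac{ds}{(1+s^3)^{2/3}}<\kappa
 \qquad(0\le t<\rho).
\]
Hence \(\rho\le\kappa\), and so
\(\limsup_n(M_n/n!)^{1/n}\ge1/\kappa\).  Together with~\eqref{eq:transfer},
this proves the theorem.
\end{proof}

In the notation of~\cite{CF06}, \(f(t)=\operatorname{cm}(-t)\) and
\(g(t)=-\operatorname{sm}(-t)\) are Dixon's elliptic functions.  The proof
uses nothing about them beyond the displayed equations.

\subsection{A five-ary bound}

Over a small alphabet we can skip the random order and count the centered
words themselves.

\begin{theorem}[Five-ary rate]
\label{thm:five}
We have \(C_0^{(5)}\ge\log_5(50/17)>0.6703\).
\end{theorem}

\begin{proof}
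Let \(F_m(t)\) and \(G_m(t)\) be the ordinary generating functions of the
centered words over \(m\) symbols whose lengths are \(0\) and \(1\) modulo
three, respectively.  Thus \(F_0=1\) and \(G_0=0\).  A word either omits the
smallest symbol of the alphabet or splits at its first occurrence, with the
left part using only the other \(m-1\) symbols.  Constant words in the
smallest symbol, of positive length divisible by three, must be added
separately.  With \(\gamma=t^3/(1-t^3)\), this gives
\[
 F_m=F_{m-1}+\gamma+tG_{m-1}G_m,
 \qquad
 G_m=G_{m-1}+tF_{m-1}F_m.
\]

Suppose that \(F_5\) and \(G_5\) converge at \(t=17/50\).  Then so do all
\(F_m,G_m\) with \(m\le5\), and eliminating \(G_m\) yields
\[
 F_m\,(1-t^2F_{m-1}G_{m-1})=F_{m-1}+\gamma+tG_{m-1}^2>0.
\]
In particular, \(t^2F_{m-1}G_{m-1}<1\) for \(1\le m\le5\), and the resulting
formulas for \(F_m,G_m\) are increasing in \(F_{m-1}\), \(G_{m-1}\), and
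\(\gamma\).  Using \(\gamma>0.04\) and rounding down at each step, we obtain
\[
\begin{array}{@{}c|cccc@{}}
\toprule
m&1&2&3&4\\
\midrule
F_m\ge&1.040&1.172&1.575&3.049\\
G_m\ge&0.353&0.767&1.394&3.026\\
\bottomrule
\end{array}
\]
But then \(t^2F_4G_4>(0.34\cdot3)^2>1\), a contradiction.  The centered
five-ary words therefore have upper exponential growth rate at least
\(50/17\), and Lemma~\ref{lem:centered} completes the proof.
\end{proof}

\section{Extension to \(\LPC(r)\)}
\label{sec:radius}

For \(r\ge2\), an error is no longer a set of disjoint swaps, so we delete
symbols instead.  The next lemma allows this at any position, and it describes
the deletion without reference to the channel permutation.

\begin{lemma}[Deletion]
\label{lem:delete}
Let \(z\in B_r(x)\), and let the \(k\)-th occurrence of a symbol \(\alpha\) be
at position \(i\) in \(x\) and at position \(j\) in \(z\).  Then
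\(|i-j|\le r\).  Deleting this occurrence from both words leaves words
\(x',z'\) with \(z'\in B_r(x')\).
\end{lemma}

\begin{proof}
The first \(j\) positions of \(z\) contain \(k\) copies of \(\alpha\), all
coming from positions at most \(j+r\) in \(x\).  So \(i\le j+r\), and
symmetrically \(j\le i+r\).  Thus matching the occurrences of every symbol in
order gives a bijection with all displacements in \([-r,r]\).

Now delete the matched pair \((i,j)\).  Another pair \((i',j')\) keeps its
displacement unless \(i'-i\) and \(j'-j\) have opposite signs.  By symmetry,
suppose that \(i'>i\) and \(j'<j\).  Its new displacement \((i'-1)-j'\) lies
between \(i-j\) and \(i'-j'\), and hence in \([-r,r]\).
\end{proof}

\begin{theorem}[Extinction criterion at radius \(r\)]
\label{thm:radius}
Let \(P\) be a block set and \(K\ge r\ge1\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\Live_K^{(r)}(a,b)=\emptyset\) for all distinct \(a,b\in P\), then
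\(C_n(P)\) is \(r\)-correcting for every \(n\ge0\).
\item If, for all distinct \(a,b\in P\), at least one of
\(\Live_K^{\to,(r)}(a,b)\) and \(\Live_K^{\to,(r)}(b,a)\) is empty, then
\(C_n(P)\) is \(r\)-detecting for every \(n\ge0\).
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(z\in B_r(c)\cap B_r(c')\), with \(c\ne c'\) as in~\eqref{eq:split}.
Append \(a^K\) to all three words, so that \(|x|=|y|\ge K\).  For each symbol
of \(w\) in turn, delete its first occurrence from all three words.  By
Lemma~\ref{lem:delete}, what remains of \(z\) is a word
\(z'\in B_r(x)\cap B_r(y)\).

Next shorten \(x\) to \(u=\prefx_K(x)\) by repeatedly deleting its last symbol
together with the corresponding occurrence in \(z'\).  Each deleted position
of \(x\) exceeds \(K\), so by the lemma each deleted position of \(z'\)
exceeds \(K-r\).  Hence \(\prefx_{K-r}(z')\in\Tball_r(u)\).  The same argument
applies to \(v=\prefx_K(y)\), so \(\{u,v\}\in\Live_K^{(r)}(a,b)\).  This
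proves~(i).

If \(c'\in B_r(c)\), take \(z=c'\).  Then \(z'=y\), and
\((u,v)\in\Live_K^{\to,(r)}(a,b)\).  Exchanging \(c\) and \(c'\) shows that the
other directed live set is also nonempty, which proves~(ii).
\end{proof}

The proof of~(i) also describes a decoder.  Pad the received word with \(K\)
copies of any block.  Its first \(K-r\) symbols then determine the first
transmitted block.  Delete the first occurrence of each symbol of that block
in turn, and repeat until \(n\) symbols have been recovered.

\section{Open problems}
\label{sec:open}

Two questions arise from the recursive construction.
\begin{enumerate}[leftmargin=*]
\item \textbf{The optimal loss factor.}
By~\cite[Thm.~29]{BZext}, \(\liminf_{q\to\infty}q^{1-C_0^{(q)}}\) is at least
\((1+\sqrt5)/2\), while Theorem~\ref{thm:large} gives
\(q^{1-C_0^{(q)}}\le\kappa\) for all \(q\).  Does splitting at several symbols
at once lead to a constant below \(\kappa\)?

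\item \textbf{The ternary rate.}
The bound \(C_0^{(3)}>0.6777475\) of~\cite[Thm.~10]{BZext} still depends on a
machine check that its block set becomes extinct.  Find a construction of at
least this rate that can be verified by hand.
\end{enumerate}

\section{Conclusion}
\label{sec:conclusion}

At radius one, the extinction criterion follows by inspecting the leftmost
swap of a minimal collision.  At any radius, it follows by deleting symbols
from the two ends of the word.  The large-alphabet bound needs neither the
criterion nor a finite certificate: prescribing the position of the smallest
symbol modulo three, recursively, already gives the loss factor
\(\kappa=1.7666\ldots\).

\end{document}
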